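\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\yp}{Y_2^{[p]}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Modular representations of Jordan type $(n,n)$]{Modular representations of $\gl_{2n}$ of Jordan type $(n,n)$: an elementary approach}
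\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Hu and Topley classified the simple $\gl_{2n}$-modules with nilpotent $p$-character of Jordan type $(n,n)$, and found their dimensions, by identifying a restricted finite $W$-algebra with a quotient of the Yangian $Y_2$. We give a short direct proof, valid for every prime $p$, which needs neither algebra. It rests on computing one corner of the resolvent of the matrix of generators of $U(\gl_{2n})$. We also give short proofs of their results on the restricted Yangian.
\end{abstract}

\maketitle

\section{Introduction}

The dimensions of the simple modules for a reduced enveloping algebra $U_\chi(\gl_N)$ are rarely known in closed form. For two-row nilpotent $\chi$ and $p\gg0$, formulas were obtained by Dobrovolska, Nandakumar and Yang \cite{DNY} using derived localisation. For Jordan type $(n,n)$ and arbitrary $p$, Chang, Hu and Topley \cite[Theorem 5.3]{CHT} constructed all the simple modules and computed their dimensions. Their proof first develops the Hopf structure and highest weight theory of the restricted Yangian $\yp$. It then passes to the restricted finite $W$-algebra through the isomorphism of Goodwin and Topley \cite{GT21}, which relies on a modular version \cite{GT19} of the presentation of Brundan and Kleshchev \cite{BK06} and on a study of the centres of both algebras. Finally it reaches $U_\chi(\gl_{2n})$ through Premet's Morita equivalence \cite{Pre02}.

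In this article we prove their theorem (Theorem~\ref{T:main} below) by working in $U_\chi(\gl_{2n})$ throughout. We take a module $C$ coinduced from a simple module $V$ for the Levi subalgebra $\gl_2^{\oplus n}$, and argue in four steps.
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item Proposition~\ref{P:irred}: if the factors of $V$ are suitably chosen, then $V$ is irreducible under the entries of an explicit $2\times2$ matrix $T(u)$.
\item Lemma~\ref{L:dim}: the Whittaker vectors of any module make up a fixed fraction of its dimension.
\item Proposition~\ref{P:corner}: the Whittaker vectors of $C$ form a copy of $V$, on which a corner of a resolvent matrix acts as $\pm T(u)^{-1}$. Hence $C$ is simple.
\item Lemma~\ref{L:count}: there are no more simple modules than those just found.
\end{enumerate}
All four steps are proved in full, from the PBW theorem for Lie algebras, Engel's theorem and the representations of $\gl_2$. Premet's equivalence is quoted only at the end, to rewrite $C$ in the notation of \cite{CHT}.

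Each step has antecedents. Step (1) is the argument of \cite[Proposition 3.3.2]{Mol07} for a theorem of Tarasov \cite{Ta85}, used in characteristic $p$ in \cite{Kal20,CHT}; it is the one step that we share with \cite{CHT}. Step (2) is a case of Premet's freeness theorem \cite{Pre95,Pre02}, for which we give a direct proof. In characteristic zero, the corner in step (3) is the inverse of the Lax operator of De Sole, Kac and Valeri \cite{DKV} (see also \cite{DG26}), and $T(u)$ is the Miura transform of \cite{BK06}. Step (4) is the easy half of the classification of Friedlander and Parshall \cite{FP90}; see \cite[\S10]{Jan97}. Parabolic induction was used to describe modules of minimal dimension in \cite{GT19,GTW26}. Our contribution is the observation that the corner calculation, made on a coinduced module, can replace the whole passage through Yangians and $W$-algebras. We never need to know which algebra the corner generates, or which relations it satisfies.

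Section~\ref{S:tensor} contains step (1), and Section~\ref{S:whittaker} contains steps (2) and (3). The proof is completed in Section~\ref{S:simple}. Section~\ref{S:yangian}, which is not needed for the main theorem, gives short proofs of the four results on $\yp$ listed in the introduction of \cite{CHT}.\vspace{4pt}

\emph{The ground field $\kk$ is algebraically closed of characteristic $p>0$. For $c\in\FF_p$ we write $[c]$ for its representative in $\{0,\dots,p-1\}$.}

\section{Tensor products of $\gl_2$-modules}\label{S:tensor}

For $c,c'\in\FF_p$, the simple $U_0(\gl_2)$-module $L(c,c')$ of highest weight $(c,c')$ has a basis $v_0,\dots,v_{[c-c']}$ with
\begin{align*}
e_{1,1}v_s&=(c-s)v_s, & e_{1,2}v_s&=s(c-c'-s+1)v_{s-1},\\
e_{2,2}v_s&=(c'+s)v_s, & e_{2,1}v_s&=v_{s+1},
\end{align*}
where vectors with index out of range are zero. For $\alpha,\beta\in\FF_p^n$ put
\[
V=V(\alpha,\beta):=L(\alpha_1,\beta_1)\otimes\cdots\otimes L(\alpha_n,\beta_n),\qquad \xi:=v_0\otimes\cdots\otimes v_0 .
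\]
Let $X_a$ be the $2\times2$ matrix whose $(i,j)$-entry is $e_{i,j}$ acting on the $a$th factor, and set
\[
T(u):=(u+X_1)(u+X_2)\cdots(u+X_n).
\]
Its entries $T_{i,j}(u)$ lie in $\End(V)[u]$. Since $e_{1,2}v_0=0$, we have
\begin{equation}\label{e:hw}
T_{1,2}(u)\xi=0,\qquad T_{1,1}(u)\xi=\prod_a(u+\alpha_a)\,\xi,\qquad T_{2,2}(u)\xi=\prod_a(u+\beta_a)\,\xi .
\end{equation}
We say that a subspace is \emph{stable} under a matrix of series if it is stable under all coefficients of all entries.

\begin{Definition}[\cite{CHT}]
The pair $(\alpha,\beta)$ is \emph{non-decreasing} if $[\alpha_a-\beta_a]\le[\alpha_b-\beta_c]$ whenever $b,c\ge a$.
\end{Definition}

Any pair can be made non-decreasing by permuting $\alpha$ and $\beta$ separately: put a smallest difference first, and repeat with the remaining entries.

\begin{Proposition}\label{P:irred}
Let $(\alpha,\beta)$ be non-decreasing. Then
\begin{enumerate}
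\item the only vectors killed by $T_{1,2}(u)$ are the multiples of $\xi$;
\item the only subspaces stable under $T(u)$ are $0$ and $V$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We use induction on $n$, the case $n=0$ being trivial. Write $V=L(\alpha_1,\beta_1)\otimes V'$, $\xi=v_0\otimes\xi'$ and $T(u)=(u+X_1)T'(u)$, so that
\[
T_{1,2}(u)=(u+e_{1,1})\otimes T'_{1,2}(u)+e_{1,2}\otimes T'_{2,2}(u).
\]
Suppose that this kills $\sum_{r=0}^s v_r\otimes\zeta_r$, where $\zeta_s\neq0$. The coefficient of $v_s$ gives $T'_{1,2}(u)\zeta_s=0$, so by induction we may take $\zeta_s=\xi'$. If $s>0$, then the coefficient of $v_{s-1}$ gives
\[
(u+\alpha_1-s+1)T'_{1,2}(u)\zeta_{s-1}+s(\alpha_1-\beta_1-s+1)\prod_{a\ge2}(u+\beta_a)\,\xi'=0 .
\]
Setting $u=s-1-\alpha_1$ we get $s\prod_{a\ge1}(\alpha_1-\beta_a-s+1)=0$. This is impossible, because $0\le s-1<[\alpha_1-\beta_1]\le[\alpha_1-\beta_a]<p$ for all $a$. Hence $s=0$.

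(2) Grade $V$ by giving $v_{s_1}\otimes\cdots\otimes v_{s_n}$ degree $\sum s_a$. Then $T_{i,j}(u)$ has degree $i-j$, so all long enough products of coefficients of $T_{1,2}(u)$ vanish. A stable subspace $W\ne0$ therefore contains a nonzero vector killed by $T_{1,2}(u)$, and $\xi\in W$ by (1).

Now let $e_{i,j}$ act on $L(c,c')^*$ as minus the transpose of $e_{3-i,3-j}$. The resulting module is $L(-c',-c)$, and its highest vector is the dual basis vector $v_0^*$. This identifies $V^*$ with $V(-\beta,-\alpha)$. As operators on different factors commute, the $(i,j)$-entry of the matrix $T(u)$ for $V^*$ is the transpose of $(-1)^nT_{3-i,3-j}(-u)$. Thus the annihilator $W^\perp\subseteq V^*$ is stable. The pair $(-\beta,-\alpha)$ is non-decreasing, so if $W^\perp\neq0$ then it contains $v_0^*\otimes\cdots\otimes v_0^*$ by the previous paragraph. This contradicts $\xi\in W$. Hence $W=V$.
\end{proof}

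\section{Whittaker vectors}\label{S:whittaker}

\subsection{The $p$-character}
Fix $n\geq 1$ and let $\fg:=\gl_{2n}$. Arrange $1,\dots,2n$ in two rows of length $n$: for $1\le a\le n$ put $\row(a)=1$, $\row(n+a)=2$ and $\col(a)=\col(n+a)=a$. The element $e:=\sum_{\col(k)>1}e_{k-1,k}$ is nilpotent of Jordan type $(n,n)$. Let $\chi:=\tr(e\,\cdot)$, so that
\[
\chi(e_{k,l})=\begin{cases}1&\text{if $\col(k)>1$ and $l=k-1$,}\\0&\text{otherwise.}\end{cases}
\]
Recall that $U_\chi(\fg)$ is the quotient of $U(\fg)$ by the relations $x^p-x^{[p]}=\chi(x)^p$ for $x\in\fg$, where $x^{[p]}$ is the $p$th matrix power.

Let $\fp$, $\fh$ and $\fm$ be spanned by the $e_{k,l}$ with $\col(k)\le\col(l)$, $\col(k)=\col(l)$ and $\col(k)>\col(l)$ respectively. Then $\fg=\fp\oplus\fm$, $\chi(\fp)=0$, and
\[
d:=\dim\fm=2n^2-2n .
\]
The space of \emph{Whittaker vectors} of a $U_\chi(\fg)$-module $N$ is
\[
\Wh(N):=\{w\in N;~yw=\chi(y)w\text{ for all }y\in\fm\}.
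\]

\begin{Lemma}\label{L:dim}
If $N$ is a finite dimensional $U_\chi(\fg)$-module, then $\dim N=p^d\dim\Wh(N)$.
\end{Lemma}

\begin{proof}
Order the indices $1,\dots,2n$ by reading the columns from right to left, and list the $d$ matrix units $e_{k,l}\in\fm$ lexicographically. We impose the Whittaker conditions one at a time. Fix $y=e_{k,l}$ in the list, let $S$ be the set of its predecessors, and put
\[
K:=\{w\in N;~y'w=\chi(y')w\text{ for all }y'\in S\}.
\]
It suffices to show that $B:=y-\chi(y)$ preserves $K$, and that its kernel on $K$ has dimension $(\dim K)/p$.

Put $x:=e_{l,k-1}$ and $z:=e_{k,k-1}$. For $y'=e_{k',l'}\in S$ we have $\col(k')\ge\col(k)$, so $k'\notin\{l,k-1\}$ and
\[
[y',x]=\delta_{l',l}\,e_{k',k-1},\qquad [y',y]=\delta_{l',k}\,e_{k',l},\qquad [y',z]=\delta_{l',k}\,e_{k',k-1}.
\]
If $l'=l$ then $k'\ne k$, and if $l'=k$ then $\col(k')>\col(k)$. In either case $k'$ comes before $k$, and the matrix units on the right lie in $S\cap\ker\chi$ whenever they occur. So these commutators kill $K$, and $x,y,z$ preserve $K$.

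We have $[y,x]=z$ and $[y,z]=0$, and also $z^p=1$ and $B^p=0$ in $U_\chi(\fg)$. Hence $A:=xz^{-1}$ preserves $K$ and $[B,A]=1$. If $w\in K$ and $Bw=0$, it follows that $B^{p-1}A^{p-1}w=(p-1)!\,w=-w$. Thus every Jordan block of $B$ on $K$ has size exactly $p$.
\end{proof}

\subsection{Coinduced modules}
Let $\alpha,\beta\in\FF_p^n$. We make $V=V(\alpha,\beta)$ into a $U_0(\fp)$-module, denoted $L_\fh(\alpha,\beta)$, as follows. The element $e_{k,l}$ acts as zero if $\col(k)<\col(l)$, and it acts as
\[
e_{\row(k),\row(l)}+2(n-a)\delta_{k,l}
\]
on the $a$th factor if $\col(k)=\col(l)=a$. This is the module of the same name in \cite[\S5.1]{CHT}. Define
\[
C=C(\alpha,\beta):=\Hom_{U_0(\fp)}\bigl(U_\chi(\fg),L_\fh(\alpha,\beta)\bigr),
\]
where $(g\varphi)(g')=\varphi(g'g)$ for $g,g'\in U_\chi(\fg)$. By the PBW theorem
\begin{equation}\label{e:dimC}
\dim C=p^d\dim V=p^{2n^2-2n}\prod_{a=1}^n([\alpha_a-\beta_a]+1).
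\end{equation}
The map $\ev:C\to L_\fh(\alpha,\beta)$, $\varphi\mapsto\varphi(1)$, is $\fp$-linear. Since $U_\chi(\fg)=U_0(\fp)U_\chi(\fm)$, a Whittaker vector $\varphi$ is determined by $\varphi(1)$. Comparing dimensions with Lemma~\ref{L:dim}, we obtain a bijection
\begin{equation}\label{e:ev}
\ev:\Wh(C)\overset{\sim}{\longrightarrow}V.
\end{equation}

\subsection{The corner of the resolvent}
Let $E:=(e_{k,l})$ be the $2n\times2n$ matrix of generators of $U_\chi(\fg)$, and let
\[
R=R(u):=(u-2n+2+E)^{-1},
\]
expanded in powers of $u^{-1}$. We have
\begin{equation}\label{e:adj}
[e_{k,l},R_{r,s}]=\delta_{l,r}R_{k,s}-\delta_{k,s}R_{r,l},
\end{equation}
because this rule holds for the entries of $E$, and hence, by the Leibniz rule, for those of every power of $E$. Write $E^{a,b}$ and $R^{a,b}$ for the $2\times2$ blocks formed by the entries $(k,l)$ with $\col(k)=a$ and $\col(l)=b$.

\begin{Proposition}\label{P:corner}
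For every $U_\chi(\fg)$-module $N$, the space $\Wh(N)$ is stable under $R^{n,1}(u)$. Under the bijection \eqref{e:ev}, the matrix $R^{n,1}(u)$ acts on $V$ as $(-1)^{n-1}T(u)^{-1}$.
\end{Proposition}

\begin{proof}
If $e_{k,l}\in\fm$, then $\col(l)\neq n$ and $\col(k)\neq1$. By \eqref{e:adj} the entries of $R^{n,1}$ commute with $\fm$, which proves the first claim.

Let $\varphi\in\Wh(C)$. Put $\rho_a:=\ev(R^{a,1}\varphi)$, a $2\times2$ matrix with entries in $V[[u^{-1}]]$, and put $\rho_0:=0$. The definition of $R$ gives
\[
(u-2n+2)R^{a,1}+\sum_{b=1}^nE^{a,b}R^{b,1}=\delta_{a,1}I_2 .
\]
Apply this identity to $\varphi$, and then apply $\ev$. As $\ev$ is $\fp$-linear, the terms with $b>a$ vanish, and the term with $b=a$ becomes $(X_a+2(n-a))\rho_a$. For $b<a$, take $k,s$ with $\col(k)=a$ and $\col(s)=1$. Then \eqref{e:adj} gives
\[
\sum_{\col(l)=b}e_{k,l}R_{l,s}\varphi=\sum_{\col(l)=b}\bigl(\chi(e_{k,l})R_{l,s}+R_{k,s}\bigr)\varphi
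=\delta_{b,a-1}R_{k-1,s}\varphi+2R_{k,s}\varphi,
\]
so this term becomes $\delta_{b,a-1}\rho_{a-1}+2\rho_a$. Since $-2n+2+2(n-a)+2(a-1)=0$, we are left with
\[
(u+X_a)\rho_a+\rho_{a-1}=\delta_{a,1}\,\varphi(1)I_2\qquad(1\le a\le n).
\]
Therefore $T(u)\rho_n=(-1)^{n-1}\varphi(1)I_2$, which is the second claim.
\end{proof}

\section{Simple $U_\chi(\gl_{2n})$-modules}\label{S:simple}

\subsection{An upper bound}
Let $\Lambda$ be the set of pairs of $n$-element multisets in $\FF_p$.

\begin{Lemma}\label{L:count}
Up to isomorphism there are at most $|\Lambda|$ simple $U_\chi(\fg)$-modules.
\end{Lemma}

\begin{proof}
Let $\fn^+$ and $\fn^-$ be the algebras of strictly upper and strictly lower triangular matrices. As $\chi$ vanishes on upper triangular matrices, $\fn^+$ acts nilpotently on a simple module $L$, and $e_{k,k}^p=e_{k,k}$. By Engel's theorem $L$ contains a \emph{highest vector}: some $v\neq0$ with $\fn^+v=0$ and $e_{k,k}v=\mu_kv$, where $\mu\in\FF_p^{2n}$.

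The weight $\mu$ determines $L$. To see this, let $Z$ be the universal $U_\chi(\fg)$-module generated by a highest vector of weight $\mu$, and let $J\subseteq Z$ be the sum of the images of the operators $x-\chi(x)$ for $x\in\fn^-$. Since $Z$ is cyclic over $\fn^-$, the space $J$ has codimension at most one. Since $\chi$ vanishes on $[\fn^-,\fn^-]$, which contains every $x^{[p]}$ with $x\in\fn^-$, these operators form a Lie algebra of nilpotent operators. For a proper submodule $M$, Engel's theorem applied to $Z/M$ gives $J+M\neq Z$, whence $M\subseteq J\ne Z$. So $Z$ has only one simple quotient.

Now let $1\le k<2n$ with $k\neq n$, and put $f:=e_{k+1,k}$ and $r:=[\mu_k-\mu_{k+1}]+1$. Then $f^p=1$, so $f^rv\ne0$. This vector is killed by $e_{k,k+1}$, because
\[
e_{k,k+1}f^rv=r(\mu_k-\mu_{k+1}-r+1)f^{r-1}v=0,
\]
and by the other $e_{j,j+1}$, because they commute with $f$. It is thus a highest vector of $L$. Passing from $v$ to $f^rv$ interchanges the $k$th and $(k+1)$th terms of the sequence $(\mu_j-j)_j$. Hence $L$ is determined by the two multisets $\{\mu_j-j;~j\le n\}$ and $\{\mu_j-j;~j>n\}$.
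\end{proof}

\subsection{The classification}
A series $\lambda(u)\in1+u^{-1}\kk[[u^{-1}]]$ is \emph{restricted} if $\prod_{j\in\FF_p}\lambda(u-j)=1$. For $\alpha\in\kk^n$ put $\lambda_\alpha(u):=\prod_a(1+\alpha_au^{-1})$. Then
\[
\prod_{j\in\FF_p}\lambda_\alpha(u-j)=\prod_a\Bigl(1+\frac{\alpha_a^p-\alpha_a}{u^p-u}\Bigr),
\]
so $\lambda_\alpha$ is restricted exactly when $\alpha\in\FF_p^n$. We may therefore identify $\Lambda$ with the set of pairs of restricted polynomials in $u^{-1}$ of degree at most $n$.

The following notation is needed only for part (4) of the theorem. Let $Q^\chi:=U_\chi(\fg)\otimes_{U_\chi(\fm)}\kk_\chi$. Let $U^{[p]}(\fg,e)\subseteq U_0(\fp)$ be the restricted finite $W$-algebra, and let $\overline L_\fh(\alpha,\beta)$ be the restriction of $L_\fh(\alpha,\beta)$ to it. This subalgebra preserves $\Wh(N)$ for each finite dimensional $U_\chi(\fg)$-module $N$, and Premet's equivalence (\cite{Pre02}, in the form recalled in \cite[\S5.2]{CHT}) says that
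\begin{equation}\label{e:premet}
N\cong Q^\chi\otimes_{U^{[p]}(\fg,e)}\Wh(N).
\end{equation}

\begin{Theorem}\label{T:main}
Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be non-decreasing pairs in $\FF_p^n\times\FF_p^n$.
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item The $U_\chi(\gl_{2n})$-module $C(\alpha,\beta)$ is simple, of dimension
\[
p^{2n^2-2n}([\alpha_1-\beta_1]+1)\cdots([\alpha_n-\beta_n]+1).
\]
\item $C(\alpha,\beta)\cong C(\alpha',\beta')$ if and only if $\lambda_\alpha=\lambda_{\alpha'}$ and $\lambda_\beta=\lambda_{\beta'}$.
\item Every simple $U_\chi(\gl_{2n})$-module is isomorphic to one of these modules.
\item $C(\alpha,\beta)\cong Q^\chi\otimes_{U^{[p]}(\fg,e)}\overline L_\fh(\alpha,\beta)$.
\end{enumerate}
Thus the simple modules correspond bijectively to pairs of restricted polynomials in $u^{-1}$ of degree at most $n$.
\end{Theorem}

\begin{proof}
Let $N\subseteq C=C(\alpha,\beta)$ be a nonzero submodule. By Lemma~\ref{L:dim} and Proposition~\ref{P:corner}, the subspace $\ev(\Wh(N))$ of $V$ is nonzero and stable under $T(u)^{-1}$. The series $u^nT(u)^{-1}$ has constant term $I_2$, so this subspace is also stable under $T(u)$. Proposition~\ref{P:irred}(2) gives $\Wh(N)=\Wh(C)$, and then $N=C$ by Lemma~\ref{L:dim}. Together with \eqref{e:dimC}, this proves (1).

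An isomorphism $C(\alpha,\beta)\to C(\alpha',\beta')$ commutes with $R^{n,1}(u)$. By Proposition~\ref{P:corner} it induces a bijection $V(\alpha,\beta)\to V(\alpha',\beta')$ which intertwines the two matrices $T(u)$. By Proposition~\ref{P:irred}(1) it matches the two lines $\kk\xi$, and \eqref{e:hw} gives $\lambda_\alpha=\lambda_{\alpha'}$ and $\lambda_\beta=\lambda_{\beta'}$.

Choose a non-decreasing representative for each element of $\Lambda$. We obtain $|\Lambda|$ pairwise non-isomorphic simple modules, and by Lemma~\ref{L:count} there are no others. This proves (3). In particular any $C(\alpha,\beta)$ as in (1) is isomorphic to one of the chosen modules, which by the previous paragraph must be the one with the same polynomials. This completes (2).

Finally $\ev$ is $\fp$-linear, so \eqref{e:ev} is an isomorphism of $U^{[p]}(\fg,e)$-modules $\Wh(C)\cong\overline L_\fh(\alpha,\beta)$. Now (4) follows from \eqref{e:premet}.
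\end{proof}

\begin{Remark}
In view of (4), parts (1)--(3) give all the assertions of \cite[Theorem 5.3]{CHT}.
\end{Remark}

\section{Complements: the restricted Yangian}\label{S:yangian}

We now reprove Theorems 2.8, 3.6, 3.9 and 3.11 of \cite{CHT}, using only the RTT generators. The outline of the highest weight theory follows \cite[\S\S3.2--3.3]{Mol07}. For Drinfeld polynomials in other classical types when $p>3$, see \cite{CHH26}.

\subsection{The Hopf structure}
The Yangian $Y_2$ is generated by the coefficients of the series $t_{i,j}(u)=\delta_{i,j}+\sum_{r>0}t_{i,j}^{(r)}u^{-r}$, where $i,j\in\{1,2\}$, subject to
\begin{equation}\label{e:RTT}
(u-v)[t_{i,j}(u),t_{k,l}(v)]=t_{k,j}(u)t_{i,l}(v)-t_{k,j}(v)t_{i,l}(u).
\end{equation}
It is a Hopf algebra, with $\Delta(t_{i,j}(u))=\sum_kt_{i,k}(u)\otimes t_{k,j}(u)$ and counit $t_{i,j}(u)\mapsto\delta_{i,j}$. By \eqref{e:RTT}, the coefficients of any one series $t_{i,j}(u)$ commute.

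We quote two facts from \cite[\S4 and Theorem 6.9]{BT18}. First, the monomials in the $t_{i,j}^{(r)}$, taken in any fixed order, form a basis of $Y_2$. Second, the coefficients of
\[
s_{i,j}(u):=t_{i,j}(u)t_{i,j}(u-1)\cdots t_{i,j}(u-p+1)
\]
are central and generate the $p$-centre. Hence the restricted Yangian is $\yp=Y_2/I$, where $I$ is generated by the coefficients of the series $s_{i,j}(u)-\delta_{i,j}$.

\begin{Theorem}
The ideal $I$ is a Hopf ideal.
\end{Theorem}

\begin{proof}
Setting $u-v=1$ in \eqref{e:RTT} shows that $t_{i,k}(u-1)t_{i,l}(u)$ and $t_{k,j}(u)t_{l,j}(u-1)$ are both symmetric in $k,l$. With $u_r:=u-p+r$ we have
\[
\Delta(s_{i,j}(u))=\sum_{k_1,\dots,k_p}t_{i,k_1}(u_1)\cdots t_{i,k_p}(u_p)\otimes t_{k_1,j}(u_1)\cdots t_{k_p,j}(u_p).
\]
By the first symmetry, the left tensor factor depends only on the number $m$ of indices $k_r$ equal to $2$. For fixed $m$, the right factors add up to the coefficient of $x^m$ in $y(u_1)\cdots y(u_p)$, where $y(u):=t_{1,j}(u)+xt_{2,j}(u)$ and $x$ is an indeterminate. By \eqref{e:RTT} we have $(u-v-1)[y(u),y(v)]=0$, so the product can be reversed. By the second symmetry the coefficient is then a sum of $\binom pm$ equal terms, and it vanishes for $0<m<p$. Thus
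\[
\Delta(s_{i,j}(u))=\sum_ks_{i,k}(u)\otimes s_{k,j}(u),
\]
and $I$ is a coideal. The antipode axiom now shows that the antipode sends the matrix $(s_{i,j}(u))$ to its inverse, which is the identity modulo $I$.
\end{proof}

\subsection{Finite dimensional simple modules}
A \emph{highest vector} of weight $\lambda=(\lambda_1(u),\lambda_2(u))$ in a $Y_2$-module is a vector $\zeta\neq0$ with $t_{1,2}(u)\zeta=0$ and $t_{i,i}(u)\zeta=\lambda_i(u)\zeta$. We call $\lambda$ restricted if both $\lambda_i(u)$ are. Let $J$ be the left ideal generated by the $t_{1,2}^{(r)}$. From \eqref{e:RTT} we read off that
\begin{equation}\label{e:J}
[t_{i,i}^{(r)},t_{1,2}^{(s)}]\in J,\qquad [t_{1,1}^{(r)},t_{2,2}^{(s)}]\in J.
\end{equation}

\begin{Lemma}
For each restricted $\lambda$ there is a unique simple $\yp$-module $L^{[p]}(\lambda)$ with a highest vector of weight $\lambda$, and this module determines $\lambda$.
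\end{Lemma}

\begin{proof}
By \eqref{e:J} and the basis theorem, $Y_2/J$ is a free right module over a polynomial ring in the $t_{i,i}^{(r)}$, with basis the monomials in the $t_{2,1}^{(r)}$. Hence the universal $Y_2$-module $M$ generated by a highest vector of weight $\lambda$ is free of rank one over $\kk[t_{2,1}^{(r)};~r>0]$. The central series $s_{1,2}(u)$ and $s_{i,i}(u)-1$ kill the generator, and so kill $M$. Thus $Z:=M/IM$ is free of rank one over the quotient $A$ of this polynomial ring by the coefficients of $s_{2,1}(u)$.

Over an integral domain, $s_{2,1}(u)=0$ forces $t_{2,1}(u)=0$. So $A$ is local, with maximal ideal $A_+$ generated by the $t_{2,1}^{(r)}$. Every proper submodule of $Z$ lies in $A_+Z$, so $Z$ has a unique simple quotient $L$. The grading $\deg t_{i,j}^{(r)}=i-j$ shows that $t_{i,i}(u)$ preserves $A_+Z$. It therefore acts on the line $L/A_+L$, and it does so by $\lambda_i(u)$.
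\end{proof}

\begin{Theorem}
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item Each finite dimensional simple $\yp$-module is isomorphic to $L^{[p]}(\lambda)$ for some restricted $\lambda$.
\item If $(\alpha,\beta)$ is non-decreasing, then $L^{[p]}(\lambda_\alpha,\lambda_\beta)$ is the tensor product of the evaluation modules $L(\alpha_a,\beta_a)$. This covers all pairs of restricted polynomials.
\item For restricted $\lambda$, the module $L^{[p]}(\lambda)$ is finite dimensional if and only if $\lambda_1(u)/\lambda_2(u)=P(u+1)/P(u)$ for some monic $P\in\kk[u]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The commuting operators $t_{1,2}^{(r)}$ have a common eigenvector, and $s_{1,2}(u)=0$ forces its eigenvalues to vanish. By \eqref{e:J}, the $t_{i,i}^{(r)}$ preserve the kernel of $t_{1,2}(u)$ and commute on it. So there is a highest vector, and its weight is restricted because $s_{i,i}(u)=1$.

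For (2) and (3) we use the following observation. Let $L$ be a finite dimensional simple $Y_2$-module with a highest vector of restricted weight $\lambda$, on which the $t_{2,1}^{(r)}$ act nilpotently. Then $L\cong L^{[p]}(\lambda)$. Indeed, the coefficients of the $s_{i,j}(u)$ act by scalars. The highest vector shows that $s_{1,2}(u)=0$ and $s_{i,i}(u)=1$, and nilpotence gives $s_{2,1}(u)=0$.

(2) On an evaluation module, $t_{i,j}(u)$ acts as $\delta_{i,j}+e_{i,j}u^{-1}$. It therefore acts on $V(\alpha,\beta)$ as $u^{-n}T_{i,j}(u)$, and the observation applies by \eqref{e:hw} and Proposition~\ref{P:irred}.

(3) Suppose that $P(u)=\prod_{a=1}^m(u+\gamma_a)$ is as stated. Take the tensor product of the two-dimensional evaluation modules with highest weights $(\gamma_a+1,\gamma_a)$. Multiply the action of each $t_{i,j}(u)$ by $u^m\lambda_2(u)/P(u)$; this preserves \eqref{e:RTT}. The product $\zeta$ of the highest vectors now has weight $\lambda$, and the observation applies to any simple quotient of $Y_2\zeta$.

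Conversely, let $L^{[p]}(\lambda)$ be finite dimensional, with highest vector $\zeta$. Write $h(u):=\lambda_2(u)/\lambda_1(u)=\sum_rh_ru^{-r}$ and $\lambda_1(v)^{-1}t_{2,1}(v)\zeta=\sum_{s>0}w_sv^{-s}$. By \eqref{e:RTT},
\[
\sum_{s>0}\lambda_1(u)^{-1}t_{1,2}(u)w_s\,v^{-s}=\frac{h(u)-h(v)}{u-v}\,\zeta=-\sum_{r,s>0}h_{r+s-1}u^{-r}v^{-s}\zeta .
\]
A linear relation $\sum_sc_sw_s=0$ gives $\sum_sc_sh_{r+s-1}=0$ for all $r>0$, so $h(u)$ is a rational function. As $\lambda$ is restricted, $1/h$ has norm $1$ for the order $p$ automorphism $u\mapsto u+1$ of $\kk(u)$. By Hilbert's Theorem 90 we have $1/h(u)=F(u+1)/F(u)$ for some $F\in\kk(u)^\times$. Multiplying $F$ by the norm of its denominator, and by a scalar, gives the required $P$.
\end{proof}

\end{document}
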